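\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Fl}{\mathscr{F}\ell}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
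\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{On Newton strata in subvarieties of $p$-adic flag varieties for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Newton strata attached to an arbitrary element of $B(\GL_n)$ and an arbitrary cocharacter. Given a subvariety $Z$ of the flag variety, we classify the strata which meet $Z$ in general position. The answer is a finite system of inequalities, which depends on $Z$ only through the Schubert classes occurring in its cohomology class. For minuscule cocharacters we prove that each closed union of strata behaves like an effective algebraic cycle: it meets every subvariety which pairs nontrivially with an explicit class, and every other subvariety can be moved off it. The nonemptiness problem studied by Hong is the case where the cocharacter is minuscule and $Z$ is the whole flag variety.
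\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}$ $

Newton strata record how a bundle on the Fargues--Fontaine curve changes when it is modified at one point. Caraiani--Scholze \cite{CS} defined them in their work on the Hodge--Tate period map, and $p$-adic period domains are among their open members. Although they sit inside flag varieties, they are in general neither algebraic nor rigid analytic. In this paper we show that their intersections with algebraic subvarieties are nevertheless governed by Schubert calculus.

Let $E$ be a finite extension of $\Q_p$, let $C$ be a complete algebraically closed extension of $E$, and let $X$ be the associated Fargues--Fontaine curve with its point $\infty$. Put $G=\GL_n$. An element $b\in B(G)$ gives a vector bundle $\cE_b$ on $X$, whose concave Harder--Narasimhan (HN) polygon we denote by $\nu(b)$. For a dominant cocharacter $\mu=(\mu_1,\dots,\mu_n)$, the Schubert cell $\Gr_\mu$ of the $\BdR^+$-Grassmannian parametrizes the modifications of $\cE_b$ at $\infty$ of type $\mu$. Those isomorphic to $\cE_{b'}$ form the Newton stratum $\Gr_{\mu,b}^{b'}$. We write $\Fl^{b'}$ for its image under the Bia{\l}ynicki-Birula map $\BB\colon\Gr_\mu\to\Fl$ to the flag variety of type $\mu$. This map is an isomorphism for minuscule $\mu$.

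For basic $b$, the nonempty strata were determined by Rapoport \cite{Rap}, Chen--Fargues--Shen \cite{CFS} and Viehmann \cite{Vie}. For arbitrary $b$ and minuscule $\mu$, Hong \cite[Theorem 3.1.12]{Hong} gave an inductive criterion, which becomes explicit when the slopes of $\nu(b)$ are more than $1$ apart \cite[Theorem 1.1.1]{Hong}. Recently Wu \cite{Wu} described the Hodge--Newton decomposable strata for general $b$ and $\mu$. In another direction, Howe \cite{Howe}, Howe--Klevdal \cite{HK} and Howe--Li \cite{HL} have developed a theory of transverse intersections of rigid varieties with local Shimura varieties and Banach--Colmez spaces.

We ask which strata are nonempty \emph{inside a given subvariety} $Z\subseteq\Fl$, once $Z$ is put in general position by an element of $G$. To state the answer, number the maximal line segments of $\nu(b)$ by $1,\dots,r$ and those of $\nu(b')$ by $1,\dots,s$, from left to right. Give the set of \emph{cells} $\Gamma=\{1,\dots,r\}\times\{1,\dots,s\}$ the product order.

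\begin{defn}\label{table}
A \emph{table} for $(b,b',\mu)$ is a family of integers $(n_\gamma,d_\gamma,k_\gamma)_{\gamma\in\Gamma}$ with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item We have $n_\gamma\ge0$. If $n_\gamma=0$, then $d_\gamma\ge0$ and $k_\gamma=0$.
\item For each $i$, the path with successive steps $(n_{ij},d_{ij})$, $j=1,\dots,s$, joins the endpoints of the $i$-th segment of $\nu(b)$ and stays on or below it.
\item For each $j$, the path with successive steps $(n_{ij},d_{ij}-k_{ij})$, $i=1,\dots,r$, joins the endpoints of the $j$-th segment of $\nu(b')$ and stays on or below it.
\item For each $\Gamma'\subseteq\Gamma$ we have $\sum_{\Gamma'}k_\gamma\le\mu_1+\dots+\mu_m$, where $m=\sum_{\Gamma'}n_\gamma$, with equality for $\Gamma'=\Gamma$.
\end{enumerate}
\end{defn}

Given a table, cut $V=\Q^n$ into coordinate blocks $V_\gamma$ of dimension $n_\gamma$, in the order $V_{11},V_{21},\dots,V_{r1},V_{12},\dots,V_{rs}$. Put $W_\gamma=\bigoplus_{\gamma'\le\gamma}V_{\gamma'}$. Let $P$ and $P'$ be the stabilizers of the flags $(W_{is})_i$ and $(W_{rj})_j$, let $Q=P\cap P'$, and let $R$ be the block upper triangular group. Thus $Q\subseteq R\subseteq P'$.

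A \emph{marking} of the table is an $R$-orbit $\Omega\subseteq\Fl$ which contains $\BB(\Lambda)$ for some lattice $\Lambda$ of type $\mu$ whose graded pieces for the block flag have colengths $k_\gamma$. Every table has a marking. If $\mu$ has entries $0$ and $1$, the marking is unique: it consists of the subspaces whose graded piece in $V_\gamma$ has codimension $k_\gamma$.

There are finitely many connected groups $H$ with $Q\subseteq H\subseteq P$. Each is the unit group of an algebra $\fh$ spanned by matrix units. Write $\gamma'\preceq_H\gamma$ if $W_{\gamma'}\subseteq\fh W_\gamma$, and set
\[
\delta(H)=\langle2\rho,\nu(b)\rangle+\sum_{\gamma'\preceq_H\gamma}\bigl(d_\gamma n_{\gamma'}-n_\gamma d_{\gamma'}\bigr).
\]
Here $\langle2\rho,\nu(b)\rangle=\sum_{l<m}(\nu_l(b)-\nu_m(b))$, where $\nu_l(b)$ is the slope on $[l-1,l]$. Finally, for an irreducible constructible set $Y\subseteq\Fl$, put
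\[
c(Y,Z)=\operatorname{codim}_G\{g\in G: gZ\cap Y\ne\emptyset\}.
\]

We say that two subsets of $\Fl$ \emph{meet} if they have a common point over some complete algebraically closed extension of $C$. The role of generic points of $G$ is played by the Abhyankar points of the Berkovich space $G^\an$, recalled in \S\ref{sec:abh}.

\begin{theorem}\label{main}
Let $b,b'\in B(\GL_n)$, let $\mu$ be any dominant cocharacter, and let $Z\subseteq\Fl$ be an irreducible locally closed subvariety over $C$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $g$ in some nonempty open subset of $G(C)$, there is a point of $\Gr^{b'}_{\mu,b}(C)$ whose image in $\Fl$ lies on $gZ$.
\item The set of $g\in G(C)$ such that $gZ$ meets $\Fl^{b'}$ is not meagre.
\item The translate $gZ$ meets $\Fl^{b'}$ for some Abhyankar point $g$ of $G^\an$.
\item There is a marked table for $(b,b',\mu)$ such that
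\begin{equation}\label{ineq}
c(H\Omega,Z)\le\delta(H)\qquad\text{for all connected $H$ with }Q\subseteq H\subseteq P.
\end{equation}
\end{enumerate}
\end{theorem}

There are finitely many marked tables. Moreover, $c(Y,Z)$ is the minimum of $c(Y,Z_u)$ over the Schubert varieties $Z_u$ which occur in the class of $\overline Z$. Hence (iv) is a finite condition on the polygons and this set of Schubert classes, independent of $p$, $E$ and $C$. For $Z=\Fl$ the inequalities can be dropped, and $\Gr_{\mu,b}^{b'}$ is nonempty exactly when a table exists (Corollary \ref{whole}).

For closed unions of strata we can remove the general position hypothesis. The result is an analogue of the existence theorem for degeneracy loci \cite{FL}.

\begin{theorem}\label{closed}
Assume that $\mu$ is minuscule. Let $\Sigma\subseteq B(\GL_n)$ be a set which, along with any element, contains all elements whose polygon lies above its polygon with the same endpoints. Put $Y=\bigcup_{b'\in\Sigma}\Fl^{b'}$. Let $\theta$ be the sum of the Schubert classes dual to those Schubert varieties which satisfy condition \textup{(iv)} for some $b'\in\Sigma$. For a closed irreducible subvariety $Z\subseteq\Fl$, the following hold.
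\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $[Z]\cdot\theta\ne0$, then $Z$ meets $Y$.
\item If $[Z]\cdot\theta=0$, then $gZ$ does not meet $Y$ for all $g$ in a dense open subset of $G(C)$.
\end{enumerate}
\end{theorem}

As an illustration, take
\[
\cE_b=\cO(5/4)\oplus\cO(3/4),\qquad \cE_{b'}=\cO(3/5)\oplus\cO(1/3),\qquad \mu=(1,1,1,1,0,0,0,0).
\]
Hong \cite[Example 3.3.6]{Hong} showed that this stratum of the Grassmannian of $4$-planes in $C^8$ is nonempty. We find in Example \ref{ex} that the conditions of Theorem \ref{main} hold if $\dim Z\ge5$ and fail if $\dim Z\le3$. In dimension $4$ the class of $Z$ matters. They hold for the $\mathbb P^4$ of subspaces contained in a fixed $5$-plane, and fail for the $\mathbb P^4$ of subspaces containing a fixed $3$-plane.

One natural question is left open: we do not know whether the translates which meet a single stratum $\Fl^{b'}$ are always dense when (iv) holds. We prove this when $\mu$ is minuscule, $Z$ is closed, and $b'$ is maximal among the elements satisfying (iv).

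\subsection{Outline of the proof}$ $

A modification carries two flags, the HN filtrations of its source and its target. The table lists the ranks and degrees of the bigraded pieces. The number $\delta(H)$ is the expected dimension of the family of generic $H$-reductions of $\cE_b$ induced by such pairs of flags, and meeting $gZ$ imposes $c(H\Omega,Z)$ conditions on this family.

In \S\ref{sec:suff} we show that these are the only obstructions. We build a modification from a general $Q$-bundle. The main point is that the HN filtration of each associated bundle then comes from subrepresentations of $Q$. We apply this to the bundle which controls transversality with $Z$. Its nonnegative part is closed under the Lie bracket, so a failure of transversality produces a group $H$ which violates \eqref{ineq}. The use of slopes to force integrability is borrowed from the theory of foliations \cite{BM}. The final step is a Banach space version of the Jacobian criterion of \cite{FS}; Banach manifolds are used in a similar way in \cite{HL}. The inequalities themselves resemble the dimension conditions in Zilber's exponential-algebraic closedness \cite{Zil}.

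In \S\ref{sec:nec} we prove necessity. We approximate perfectoid functions by rigid analytic ones, in the spirit of \cite{Sch}, to show that the set of translates meeting a stratum is a neighborhood of each of its Abhyankar points. A count of parameters, related to the dimension counts in \cite{BFH}, then gives \eqref{ineq}. Theorem \ref{closed} follows because the Abhyankar points form a connected set.

\subsection{Notations and conventions}$ $

\begin{itemize}
\item Extensions of $C$ and fields of definition are complete and algebraically closed. We write $X_L$ for the curve attached to such a field $L$. The group $G(C)$ carries the topology induced by that of $C$.
\item Lie algebras are denoted by the corresponding Gothic letters. We omit extensions of scalars from the notation for constant objects such as $W_\gamma$ and $\fh$.
\item Given a table and a group $H$, we put
\[
m_H^-(\gamma)=\sum_{\gamma'\preceq_H\gamma}n_{\gamma'}=\dim\fh W_\gamma,\qquad m_H^+(\gamma)=\sum_{\gamma\preceq_H\gamma'}n_{\gamma'}.
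\]
Thus $\delta(H)=\langle2\rho,\nu(b)\rangle+\sum_\gamma d_\gamma\bigl(m_H^-(\gamma)-m_H^+(\gamma)\bigr)$.
\end{itemize}

\section{Preliminaries}

\subsection{Vector bundles on the Fargues--Fontaine curve}$ $

\begin{theorem}[{\cite[Th\'eor\`emes 6.2.1 and 8.2.10]{FF}, \cite[\S II.2]{FS}}]\label{FFfacts}
Let $L$ be an extension of $C$, and let $E_h$ be the unramified extension of $E$ of degree $h$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every vector bundle on $X_L$ is a direct sum of stable bundles $\cO(\lambda)$, and slopes add under tensor products. We have $H^0(\cO)=E$. If $\lambda<0$, then $H^0(\cO(\lambda))=0$ and $H^1(\cO(\lambda))\ne0$. If $\lambda\ge0$, then $H^1(\cO(\lambda))=0$.
\item If $h\lambda$ is an integer, the pullback of $\cO(\lambda)$ to the curve $X_L\otimes_EE_h$ is a sum of line bundles of degree $h\lambda$.
\item The sections of $\cO(1/h)$ are represented by a perfectoid open unit disc. For coprime $d,h>0$, every nonzero section of $\cO(d/h)$ on $X_L$ is a product of $d$ such sections, formed on $X_L\otimes_EE_h$. The factors are unique up to order and multiplication by $E_h^\times$.
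\end{enumerate}
\end{theorem}

For an affinoid perfectoid space $S$ over $C^\flat$, we write $|S|$ for the compact Hausdorff space of its rank one points.

\begin{theorem}\label{families}
Let $\cE$ be a vector bundle on the relative curve $X_S$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The HN polygon is upper semicontinuous on $|S|$, with locally constant endpoint.
\item If the polygon is constant, the pointwise HN filtrations come from a filtration of $\cE$ by subbundles.
\item If the polygon is constantly $\nu(b)$, every point of $|S|$ has a rational neighborhood in $|S|$ over a pro-finite \'etale cover of which $\cE\simeq\cE_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) and (2), see \cite[\S7.4]{KL} or \cite[Theorem II.2.19]{FS}. By the latter, the graded bundle in (3) is classified by a pro-\'etale torsor under a $p$-adic Lie group. Near a given point, such a torsor reduces to a compact open subgroup; compare \cite[Proposition 8.4.6]{KL}. Once the torsor is trivial, the filtration splits, because $H^1(X_S,\cO(\lambda))=0$ for $\lambda>0$ and affinoid $S$ \cite[Proposition II.2.5]{FS}.
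\end{proof}

\subsection{Newton strata and tables}$ $

A representative of $b$ identifies the completion of $\cE_b$ at $\infty$ with $\Lambda_0=(\BdR^+)^n$. Let $t$ be a uniformizer of $\BdR^+$. A lattice $\Lambda\subset\BdR^n$ has \emph{type} $\mu$ if it lies in the $G(\BdR^+)$-orbit of $\mu(t)\Lambda_0$. With this sign, nonnegative $\mu$ give the effective modifications of \cite[\S3]{Hong}; in general, colengths may be negative. The flag $\BB(\Lambda)$ consists of the images of the modules $t^{m}\Lambda\cap\Lambda_0$ in $\Lambda_0/t\Lambda_0$.

\begin{defn}
Fix $b,b',\mu$ and $Z$. A \emph{solution} over an extension $L$ of $C$ is a pair $(g,\Lambda)\in G(L)\times\Gr_{\mu,b}^{b'}(L)$ with $\BB(\Lambda)\in gZ$. We write $\cI_{b'}\subseteq G^\an$ for the set of points underlying the first components of solutions.
\end{defn}

\begin{lemma}\label{sigmacompact}
The set $\cI_{b'}$ is a countable union of compact sets.
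\end{lemma}

\begin{proof}
Over $\mathbb C_p$, the Berkovich space of the Schubert variety $\Gr_{\le\mu}$ is compact Hausdorff. The Demazure resolution \cite[\S19.3]{SW} is an iterated Grassmann bundle, so this space is covered by the images of finitely many compact subsets of polydiscs over $\mathbb C_p^\flat$. It is therefore metrizable. The Newton stratum is locally closed in it, hence $\sigma$-compact. The same then holds for its preimage over $C$, and for the image $Y$ of the latter in $\Fl^\an$. Now $\cI_{b'}$ is the projection of the set $\{(g,z):gz\in Y\}$, which is a countable union of closed subsets of the $\sigma$-compact space $(G\times Z)^\an$.
\end{proof}

\begin{lemma}\label{tablefacts}
Tables have the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A lattice of type $\mu$ with graded colengths $k_\gamma$ exists if and only if \textup{(T4)} holds. The set of markings does not depend on the field, and every point of a marking is the image of such a lattice.
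\item If $d_{ij}\ne0$, then $n_{ij'}\ne0$ for some $j'\le j$, and $n_{i'j}\ne0$ for some $i'\le i$.
\item We have $\delta(P)=0$.
\item There are finitely many tables for $(b,b',\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graded colengths for a full flag can be any $\chi\in\mathbb Z^n$ whose decreasing rearrangement is dominated by $\mu$, and no others \cite[Theorem 3.2]{MV}. This gives the necessity of (T4). Conversely, distribute each $k_\gamma$ as evenly as possible among $n_\gamma$ integers to obtain $\chi$. For every integer $m$, (T4) gives
\[
\sum_l\max(\chi_l-m,0)=\sum_\gamma\max(k_\gamma-mn_\gamma,0)\le\sum_l\max(\mu_l-m,0),
\]
which is the required dominance. As $\BdR^+$ is abstractly a power series ring over its residue field, an orbit is a marking exactly when a certain $\Q$-scheme of finite type is nonempty. The last assertion holds because $\BB$ is $R(\BdR^+)$-equivariant.

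(2) Otherwise, by (T1), a path in (T2) or (T3) would begin by rising vertically.

(3) Let $n_i$ and $d_i$ be the row sums. By (2), a cell in row $i$ with $d_\gamma\neq0$ satisfies $m_P^-(\gamma)-m_P^+(\gamma)=\sum_{i'<i}n_{i'}-\sum_{i'>i}n_{i'}$. It remains to note that $\langle2\rho,\nu(b)\rangle=\sum_{i<i'}(d_in_{i'}-d_{i'}n_i)$.

(4) The $n_\gamma$ and $k_\gamma$ are bounded. If the $d_\gamma$ are bounded in the columns before the $j$-th, then the $d_{ij}$ are bounded above by (T2), and their sum over $i$ is bounded by (T3).
\end{proof}

\begin{lemma}\label{schubert}
We have $c(Y,Z)=\min_uc(Y,Z_u)$, where $Z_u$ runs over the Schubert varieties with nonzero coefficient in $[\overline Z]$.
\end{lemma}

\begin{proof}
Let $\Pi\subset G$ be the set of invertible elements of a general affine $m$-plane of matrices. For general $g$, the plane $\Pi g$ is again general. Hence $c(Y,Z)\le m$ if and only if a general translate $gZ$ meets $\Pi^{-1}Y$. By Kleiman's theorem \cite{Kl}, this means that $[\overline Z]\cdot[\overline{\Pi^{-1}Y}]\ne0$. Effective classes and their products are nonnegative combinations of Schubert classes. So this product is nonzero exactly when the product with one of the $[Z_u]$ is nonzero.
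\end{proof}

\subsection{Abhyankar points and fields of definition}\label{sec:abh}$ $

For an extension $L/K$ of valued fields, let $\Delta(L/K)$ be the transcendence degree of the residue extension plus the rational rank of $|L^\times|/|K^\times|$. This number is additive in towers and is at most the transcendence degree of $L/K$. It is unchanged by completion, algebraic extension and tilting. For a point $y$ of an analytic or perfectoid space, $\Delta(y)$ refers to its residue field over the base field. A point $y$ of an irreducible variety of dimension $e$ is \emph{Abhyankar} if $\Delta(y)=e$. Such a point lies in every nonempty Zariski open subset, so $G$ and $\A^{n^2}$ have the same Abhyankar points.

\begin{lemma}\label{connected}
The Abhyankar points of $\A^{e,\an}$ form a dense and connected set.
\end{lemma}

\begin{proof}
Every nonempty open set contains a polydisc, and hence its Gauss point. The projection to $\A^{e-1,\an}$ maps Abhyankar points to Abhyankar points, and Gauss norms give a continuous section of this map. Each fiber is the set of points of type 2 or 3 on a Berkovich line, which is connected. We conclude by induction on $e$.
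\end{proof}

\begin{lemma}\label{fields}
Let $L_0\subseteq L$ be extensions of $C$. Let $\cM$ be a vector bundle on $X_{L_0}$, and let $e$ be the degree of its part of positive slope.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A section of $\cM$ over $X_L$ has a smallest field of definition $L_1$ between $L_0$ and $L$, and $\Delta(L_1/L_0)\le e$.
\item A subbundle of $\cM$ over $X_L$ also has a smallest field of definition.
\item Suppose that all slopes of $\cM$ are at least $1$, and let $U$ be a nonempty Zariski open subset of the fiber at $\infty$. For suitable $L$, there is a section with value in $U$ and with $\Delta(L_1/L_0)=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $\cM$ into stable bundles, and factor the nonzero components of positive slope as in Theorem \ref{FFfacts}(3). By uniqueness, the section is defined over a subfield exactly when all factors are. There are at most $e$ factors, each given by one element of $L^\flat$. This proves (1). For (2), apply (1) to the Pl\"ucker section of the subbundle, which is unique up to $E^\times$.

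In (3), evaluation at $\infty$ is surjective because $H^1(\cM(-1))=0$. The tuples of factors giving a value in $U$ therefore form a nonempty open subset of a polydisc of dimension $e$. Take an Abhyankar point of it.
\end{proof}

\section{Construction of points in Newton strata}\label{sec:suff}

In this section we fix a marked table and prove that condition (iv) of Theorem \ref{main} implies condition (i).

\subsection{Harder--Narasimhan filtrations for a general gluing}$ $

The adic curve is obtained from a closed annulus by gluing its two ends along Frobenius. Choose the annulus with $\infty$ in its interior. Let $B$ be its ring of functions, a Banach $E$-algebra which is a principal ideal domain \cite[Th\'eor\`eme 2.5.1]{FF}. Let $B_\partial$ be the ring of functions on one end, and let $\iota,\varphi\colon B\to B_\partial$ be restriction and Frobenius. A vector bundle amounts to a finite free $B$-module $M$ with an isomorphism $A\colon\varphi^*M\to\iota^*M$. Its cohomology is computed by
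\[
D=\iota-A\varphi\colon M\longrightarrow\iota^*M;
\]
see \cite[\S II.2]{FS}.

Let $U$ be a representation of $Q$. A \emph{$B$-lattice} in $U$ is a module obtained from $U\otimes B$ by changing the completed lattices at finitely many interior closed points. A $B$-lattice $M$ and an element $A\in Q(B_\partial)$ define a vector bundle $M_A$. The group $Q(B_\partial)$ is open in the Banach space $\fq\otimes B_\partial$.

\begin{lemma}\label{negative}
Let $\cN$ be a vector bundle with negative slopes, with underlying module $N$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The map $D\colon N\to\iota^*N$ is injective with closed image.
\item A map of vector bundles $\psi\colon\cM\to\cN$ with $H^1(\psi)=0$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $h$ such that $\cM$ and $\cN$ split into line bundles on $X\otimes E_h$.

(1) Injectivity says that $H^0(\cN)=0$. Embed each negative line bundle into $\cO$ using a point above $\infty$, and push forward to $X$. We get an embedding $\cN^{\oplus h}\subset\cO^m$ with cokernel supported at $\infty$. The map $D$ for $\cO^m$ is surjective, hence open, and its kernel is $E^m$. The preimage of $D(N^{\oplus h})$ is $N^{\oplus h}+E^m$. This is closed, as the sum of a closed subspace and a finite dimensional one. Hence $D(N)$ is closed.

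(2) The map $H^1(\psi)$ remains zero over $E_h$. A nonzero matrix entry $\cO(d)\to\cO(d')$ of $\psi$ would have torsion cokernel, and would thus induce a surjection onto $H^1(\cO(d'))\ne0$.
\end{proof}

\begin{prop}\label{generic}
Let $U$ be a representation of $Q$ whose weight spaces for the diagonal torus have dimension one, and let $M$ be a $B$-lattice in $U$. The HN polygon of $M_A$ is upper semicontinuous in $A$. For all $A$ in a dense open subset of $Q(B_\partial)$, every step of the HN filtration of $M_A$ is cut out by a subrepresentation of $U$.
\end{prop}

\begin{proof}
A convergent sequence in $Q(B_\partial)$ defines a bundle on $X_S$, where $S$ is the product of $\operatorname{Spa}C^\flat$ with the profinite set $\mathbb N\cup\{\infty\}$. Semicontinuity thus follows from Theorem \ref{families}(1). Only finitely many HN polygons lie below a given one with the same endpoints. Hence the polygon is locally constant on a dense open set. Let $A$ belong to this set.

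Let $\cF\subset M_A$ be a step of the HN filtration. Write $M=M_1\oplus M_2$, where $M_1$ is the module of $\cF$. The bundle $\cN=\mathcal Hom(\cF,M_A/\cF)$ has negative slopes, and its module is $N=\Hom(M_1,M_2)$. Take $\xi\in\fq\otimes B_\partial$, and let $\bar\xi\in\iota^*N$ be the corresponding block of its action.

For large $m$, the gluing $A_m=(1+p^m\xi)A$ gives the same polygon as $A$. By Theorem \ref{families}(2), the corresponding step for $A_m$ is the graph of an element $h_m\in N$, with $h_m\to0$. Write the actions of $A$ and $A_m$ in blocks as
\[
\begin{pmatrix}\alpha&\beta\\0&\epsilon\end{pmatrix},\qquad
\begin{pmatrix}\alpha_m&\beta_m\\\zeta_m&\epsilon_m\end{pmatrix},\qquad\text{so that }\zeta_m=p^m\bar\xi\alpha+O(|p|^{2m}).
\]
The invariance of the graph reads $\iota(h_m)(\alpha_m+\beta_m\varphi(h_m))=\zeta_m+\epsilon_m\varphi(h_m)$. Therefore
\[
Dh_m=\iota(h_m)-\epsilon\varphi(h_m)\alpha^{-1}=p^m\bar\xi+o(\|h_m\|)+o(|p|^m).
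\]
By Lemma \ref{negative}(1), the map $D$ is bounded below. It follows that $\|h_m\|=O(|p|^m)$, and then that $\bar\xi=\lim D(p^{-m}h_m)$ lies in the closed subspace $D(N)$.

Now choose a $B$-lattice $M_0$ in the adjoint representation $\fq$ which preserves $M$. We have shown that the natural map $(M_0)_A\to\cN$ is zero on $H^1$. It vanishes by Lemma \ref{negative}(2). Thus $M_1\otimes\operatorname{Frac}B$ is stable under $\fq$. In particular it is a sum of weight spaces, and so it comes from a subrepresentation.
\end{proof}

\subsection{The modification attached to a table}\label{sec:modif}$ $

For each cell $\gamma$ with $n_\gamma=0$, choose $d_\gamma$ interior closed points of the annulus. We take all these points to be distinct and different from $\infty$, and call them \emph{special points} of type $\gamma$. Let $v_\gamma$ be the sum of the standard basis vectors in $W_\gamma$. It is nonzero when $d_\gamma\ne0$, by Lemma \ref{tablefacts}(2). At each special point $x$, identify the completed local ring $\cO_x$, as an $E$-algebra, with a power series ring in a variable $z$ over its residue field.

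Let $M$ be the $B$-lattice in $V$ which equals
\[
\Lambda_x=\cO_x^n+\cO_x\,z^{-1}v_\gamma
\]
at each special point $x$ of type $\gamma$, and which is standard elsewhere. Given a flag $F_0\in\Omega(C)$, choose a lattice of type $\mu$ with graded colengths $k_\gamma$ and image $F_0$. Let $M'$ be obtained from $M$ by inserting this lattice at $\infty$.

\begin{prop}\label{existence}
For all $A$ in a nonempty open subset of $Q(B_\partial)$, we have $M_A\simeq\cE_b$ and $M'_A\simeq\cE_{b'}$, and the HN filtrations of these bundles are cut out by $(W_{is})_i$ and $(W_{rj})_j$.
\end{prop}

\begin{proof}
Consider those $A$ whose diagonal block on $V_\gamma$ defines a bundle of degree $d_\gamma$ whenever $n_\gamma\ne0$. They form an open set, which contains a diagonal matrix of powers of a uniformizer of $E$. For such $A$, a $Q$-stable subspace $W\subseteq V$ cuts out a subbundle of $M_A$ of degree $\sum_{W_\gamma\subseteq W}d_\gamma$.

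The nonzero subrepresentations of $W_{is}/W_{i-1,s}$ are the images of the $W_{ij}$. We may take $j$ maximal for a given image. By Lemma \ref{tablefacts}(2), the corresponding subbundle of the $i$-th graded piece of $M_A$ has rank $\sum_{j'\le j}n_{ij'}$ and degree $\sum_{j'\le j}d_{ij'}$. By (T2), this graded piece has the rank and degree of the $i$-th segment of $\nu(b)$, and none of these subbundles destabilizes it. Proposition \ref{generic} shows that it is semistable for a dense open set of such $A$.

In the same way, the subrepresentations of $W_{rj}/W_{r,j-1}$ cut out subbundles of the $j$-th graded piece of $M_A'$ of rank $\sum_{i'\le i}n_{i'j}$ and degree $\sum_{i'\le i}(d_{i'j}-k_{i'j})$. We conclude by (T3) and Proposition \ref{generic}.
\end{proof}

\subsection{Transversality}$ $

We now assume the inequalities \eqref{ineq}. Replacing $Z$ by its smooth locus does not change them, so we assume that $Z$ is smooth. The variety
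\[
J=\{(F,g)\in\Omega\times G:F\in gZ\}
\]
is then smooth and irreducible. Let $\overline J\subseteq G$ be the closure of its image. Choose a general point $(F_0,g_0)\in J(C)$, and use this $F_0$ in \S\ref{sec:modif}. Let $\fr\subseteq\fg\otimes C$ be the tangent space of $\overline J$ at $g_0$, moved to the identity by right translation.

\begin{lemma}\label{general}
The space $\fr$ contains $\fq$, and is the image of the tangent space of $J$. Moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $H$, the codimension of $\fh+\fr$ in $\fg$ is $c(H\Omega,Z)$. In particular $\fp+\fr=\fg$.
\item For each subspace $\fh\subseteq\fg$ spanned by matrix units, $[\fh\cap\fr,\fh\cap\fr]\subseteq\fh+\fr$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $\overline J$ is stable under left multiplication by $Q$, and $J\to\overline J$ is generically smooth. The image of the multiplication $H\times\overline J\to G$ has codimension $c(H\Omega,Z)$. This map is $H$-equivariant, so it attains its generic rank at $(1,g_0)$. This proves (1), the last assertion following from $c(P\Omega,Z)\le\delta(P)=0$.

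There are finitely many subspaces in (2). We may thus assume that their intersections with the translated tangent spaces of $\overline J$ have constant dimension near $g_0$. Two elements of $\fh\cap\fr$ then extend to vector fields on $\overline J$ near $g_0$, given by $\fh$-valued functions $\xi$ and $\eta$. The bracket of these vector fields is tangent to $\overline J$. It differs from the function $-[\xi,\eta]$ by derivatives of $\xi$ and $\eta$, which take values in $\fh$.
\end{proof}

Let $\fa$ be the $B$-lattice in $\fp$ which is standard away from the special points, and which at a special point $x$ of type $\gamma$ consists of the $\fp$-valued series
\begin{equation}\label{lax}
\xi=z^{-1}\,v_\gamma\otimes\phi+\xi_0+\xi_1z+\cdots
\end{equation}
such that $\phi$ is a linear form and $\xi_0v_\gamma$ is a multiple of $v_\gamma$. (Matrices of this shape go back to Krichever's work on Lax equations \cite{Kri}.) By testing on $\cO_x^n$ and on $z^{-1}v_\gamma$, one sees that:
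\begin{enumerate}[label=(\alph*)]
\item every $\fp$-valued Laurent series which preserves $\Lambda_x$ has the form \eqref{lax};
\item for $\xi$ as in \eqref{lax}, the differential operator $\xi+\phi(v_\gamma)\partial_z$ preserves $\Lambda_x$.
\end{enumerate}
Let $\fa'\subseteq\fa$ consist of the elements whose value at $\infty$ lies in $\fr$. Let $K$ be the image of $\fa'$ in $\fp/\fq$.

\begin{prop}\label{vanishing}
For all $A$ in a dense open subset of the set constructed in Proposition \ref{existence}, we have $H^1(X,K_A)=0$.
\end{prop}

\begin{proof}
Put $\cK=K_A$. By Proposition \ref{generic}, we may assume that its part $\cK^{\ge0}$ of nonnegative slope is cut out by $\fh/\fq$, where $\fq\subseteq\fh\subseteq\fp$ is a $Q$-stable subspace. This subspace is spanned by matrix units.

The Lie bracket gives a $Q$-equivariant map $\bigwedge^2(\fh/\fq)\to\fp/\fh$. We claim that it induces a map of bundles $\bigwedge^2\cK^{\ge0}\to\cK/\cK^{\ge0}$. Regularity at $\infty$ is Lemma \ref{general}(2). At a special point, let $\xi,\xi'$ be $\fh$-valued series of the form \eqref{lax}, and put $e=\phi(v_\gamma)$ and $e'=\phi'(v_\gamma)$. By (b), the matrix
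\[
[\xi+e\partial_z,\ \xi'+e'\partial_z]=[\xi,\xi']+e\,\partial_z\xi'-e'\,\partial_z\xi
\]
preserves $\Lambda_x$. It lies in $\fa$ by (a), and its last two terms are $\fh$-valued. This proves the claim.

The map just constructed goes from nonnegative slopes to negative slopes, so it is zero. Hence $\fh$ is the Lie algebra of a group $H$ between $Q$ and $P$.

We now compute the degree of $\cK/\cK^{\ge0}$. The standard lattice in $\fh$ gives a bundle of degree $\sum_{n_\gamma\ne0}d_\gamma(m^+_H(\gamma)-m_H^-(\gamma))$. At a special point of type $\gamma$, the polar parts $v_\gamma\otimes\phi$ lying in $\fh$ form a space of dimension $m_H^+(\gamma)$. The condition on $\xi_0\in\fh$ has codimension $m^-_H(\gamma)-1$, since $\fh v_\gamma=\fh W_\gamma$. Therefore
\[
\deg(\fa\cap\fh)_A=\sum_{\gamma\in\Gamma}d_\gamma\bigl(m_H^+(\gamma)-m_H^-(\gamma)\bigr)+\#\{\text{special points}\}.
\]
The same formula holds for $P$. Thus $(\fa/\fa\cap\fh)_A$ has degree $\delta(H)-\delta(P)=\delta(H)$. By Lemma \ref{general}(1), the image of $\fa'$ in it has colength
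\[
\dim\fp/(\fh+\fp\cap\fr)=\dim\fg/(\fh+\fr)=c(H\Omega,Z).
\]
So $\cK/\cK^{\ge0}$ has degree $\delta(H)-c(H\Omega,Z)\ge0$. As its slopes are negative, it is zero.
\end{proof}

\begin{prop}\label{sufficiency}
Condition \textup{(iv)} of Theorem \ref{main} implies condition \textup{(i)}.
\end{prop}

\begin{proof}
Fix $A$ as in Proposition \ref{vanishing}, and put $M_\gamma=M\cap W_\gamma$. Let $\Xi$ be the $B$-scheme of families $(N_\gamma)$ of subbundles of $M$ such that $N_\gamma$ has the rank of $M_\gamma$, that $N_{\gamma'}\subseteq N_\gamma$ for $\gamma'\le\gamma$, and that $N_{is}=M_{is}$. This is a resolution of Bott--Samelson type. Indeed, we can choose $N_{ij}$ between $N_{i-1,j}$ and $N_{i,j+1}$, with $j$ decreasing and $i$ increasing, so $\Xi$ is an iterated Grassmann bundle. Choose an open subscheme $\A^e_B\subseteq\Xi$ whose zero section is $(M_\gamma)$.

Away from the special points, this section lies in the open orbit $P/Q$. Its tangent module $T\simeq B^e$ is therefore a $B$-lattice in $\fp/\fq$. It is saturated in $\bigoplus_\gamma\Hom(M_\gamma,M/M_\gamma)$. Since $\partial_z$ preserves each $W_\gamma$, property (b) shows that every element of $\fa$ induces maps $M_\gamma\to M/M_\gamma$. Hence $T$ contains the image of $\fa$.

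Near $0$, the action of $A$ on $\Xi(B_\partial)$ is an analytic map $\Psi$ on $B_\partial^e$. A small element $u\in T$ defines subbundles of $M_A$ exactly when $\iota(u)=\Psi(\varphi(u))$. Choose a local section $\kappa$ of $P\to P/Q$ which sends the base point to $1$, and let $u_\infty$ be the value of $u$ at $\infty$. Consider the map
\[
\Theta\colon T\times J(C)\dashrightarrow B_\partial^e\times G(C),\qquad (u,F,g)\longmapsto\bigl(\iota(u)-\Psi(\varphi(u)),\ \kappa(u_\infty)g\bigr).
\]
It is an analytic map of $E$-Banach manifolds near $(0,F_0,g_0)$.

Its derivative at this point is surjective. To see this, let $(w,\zeta)\in B^e_\partial\times\fg$. Since $\fp+\fr=\fg$, there is $u_1\in T$ whose value at $\infty$ is congruent to $\zeta$ modulo $\fr$. Since $H^1(K_A)=0$, there is $u_2\in K\subseteq T$ with $Du_2=w-Du_1$. The value of $u_1+u_2$ is still congruent to $\zeta$, and the difference is supplied by the tangent space of $J$.

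By the open mapping theorem and successive approximation, $\Theta$ maps neighborhoods of $(0,F_0,g_0)$ to neighborhoods of $(0,g_0)$. So every $g'$ near $g_0$ can be written as $\kappa(u_\infty)g$, where $(u,F,g)$ is near $(0,F_0,g_0)$ and $u$ defines subbundles $N_\gamma$ of $M_A$.

Write $F=\varrho F_0$ with $\varrho\in R(C)$ near $1$. Choose $k\in\GL(M)$ near $1$ with $kM_{rj}=N_{rj}$ for all $j$. Then $k_\infty^{-1}\kappa(u_\infty)\varrho$ is an element of $P'(C)$ near $1$. It lifts to an element near $1$ of the stabilizer of $(M_{rj})_j$, because $B\to C$ is open. We may therefore arrange that $k_\infty=\kappa(u_\infty)\varrho$.

The lattice $kM'$ defines a modification of $M_A$ at $\infty$ of type $\mu$, with flag $\kappa(u_\infty)F\in g'Z$. The modified bundle is isomorphic to the one given by $M'$ and the gluing $\iota(k)^{-1}A\varphi(k)$. This gluing lies in $P'(B_\partial)$ and is near $A$. By semicontinuity, its graded pieces are still semistable of the same slopes. The modified bundle is thus $\cE_{b'}$. An isomorphism $M_A\simeq\cE_b$ now gives (i).
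\end{proof}

\section{Classification of the Newton strata meeting a subvariety}\label{sec:nec}

We first put an arbitrary solution into a family, and then count parameters. The main theorems are proved in \S\ref{sec:proofs}.

\subsection{Openness at Abhyankar points}$ $

\begin{defn}
A \emph{chart} of dimension $N$ is an affinoid perfectoid space $S$ over $C^\flat$ with a pro-finite \'etale map to a rational subset $S_0$ of a closed perfectoid polydisc of dimension $N$. A point of $|S|$ is \emph{interior} if it maps to the topological interior of $|S_0|$ in $\A^{N,\an}_{C^\flat}$.
\end{defn}

Every point $y$ of a chart satisfies $\Delta(y)\le N$. Pro-finite \'etale covers of charts are charts. So is the product of a chart with a perfectoid disc, and we call this operation \emph{adjoining a coordinate}. We can also \emph{shrink} a chart into any neighborhood of an interior point while keeping that point interior. This is because a finite \'etale cover of $S_0$ decomposes according to the points of a fiber over a small rational neighborhood. We regard a chart as a space over $C$ by untilting.

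\begin{lemma}\label{open}
Let $S$ be a chart of dimension $N$, let $f\colon S\to\A^e_C$ be a morphism, and let $y$ be an interior point such that $f(y)$ is Abhyankar. Then $f(|S|)$ is a neighborhood of $f(y)$, and there is a point $y'$ with $f(y')=f(y)$ and $\Delta(y')=N$.
\end{lemma}

\begin{proof}
After shrinking, the components of $f$ are units. Adjoining their $p$-power roots is a pro-finite \'etale cover, over which $f$ lifts to the perfectoid torus. The projection from this torus is a quotient by a profinite group, so it is open and preserves $\Delta$. By tilting, we may thus assume that $f$ maps to $\A^e_{C^\flat}$. It is then given by elements of the ring $\sR$ of $S$.

Choose an interior point $y'$ of the fiber through $y$ with $\Delta(y')$ maximal. By appending elements of $\sR$ to $f$, we may assume that $e=\Delta(y')$ and that $a=f(y')$ is still Abhyankar. It suffices to treat the new map, because coordinate projections are open. Note that $e\le N$.

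Let $\Phi$ be the set of interior points of $f^{-1}(a)$. By maximality, their residue fields have $\Delta=0$ over the residue field of $a$. So any $h\in\sR$ maps $\Phi$ to points of type 1 or 4 of the Berkovich line over that field. A connected subset of the line with two distinct points contains a point of type 2 or 3. Hence $|h|$ is constant on each connected subset of $\Phi$, and $\Phi$ is totally disconnected. As $\Phi$ is locally compact, $y'$ has a compact open neighborhood $\Phi_0$ in $\Phi$. Choose an open set $O\subseteq|S|$ of interior points with $O\cap f^{-1}(a)=\Phi_0$.

The ring $\sR$ is the completion of a filtered union of affinoid algebras $\sR_m$, obtained from the rigid model of $S_0$ by finite \'etale covers and by Frobenius. Their Berkovich spectra $S_m$ have pure dimension $N$. We have $|S|=\varprojlim S_m$, and we may take the transition maps to be surjective. The compact sets $\Phi_0$ and $|S|\setminus O$ have disjoint images at some finite level. At that level, choose an open neighborhood $U$ of the first image whose closure misses the second. The preimage in $|S|$ of the topological boundary of $U$ is a compact set disjoint from $f^{-1}(a)$. Let $W$ be a connected open neighborhood of $a$ whose closure is compact and misses the image of this set under $f$.

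Approximate $f$ uniformly by tuples $f_m$ with entries in $\sR_m$, and let $U_m\subseteq S_m$ be the preimage of $U$. For all sufficiently good approximations, $f_m(y')\in W$ and $f_m(\overline{U}_m\setminus U_m)$ misses $W$. The map
\[
f_m\colon U_m\cap f_m^{-1}(W)\longrightarrow W
\]
is then topologically proper. It is boundaryless, because $U_m$ lies over the interior of $|S_0|$. Its fibers are boundaryless affinoid spaces, hence finite. So it is a finite morphism \cite[\S\S2.5 and 3.3]{Ber}.

Its image is a nonempty closed analytic subset of dimension $N\ge e$ in the connected smooth space $W$ of dimension $e$. Hence $N=e$, and the image is $W$. Thus $W\subseteq f_m(|S|)$ for arbitrarily good approximations. As $|S|$ is compact, we obtain $W\subseteq f(|S|)$.
\end{proof}

Let $(g,\Lambda)$ be a solution over $L$, and write $\cE$ for $\cE_b$ on $X_L$. Let $(\cF_i)$ be its HN filtration. Let $(\cG_j)$ be the flag of subbundles of $\cE$ which agrees away from $\infty$ with the HN filtration of the modified bundle. Put
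\[
\cF_{ij}=\cF_i\cap\cG_j,\qquad\gr_{ij}=\cF_{ij}/(\cF_{i-1,j}+\cF_{i,j-1}).
\]
Let $n_\gamma$ and $d_\gamma$ be the rank and degree of the coherent sheaf $\gr_\gamma$, and define $V_\gamma$ and $W_\gamma$ as before. Two filtrations generate a distributive lattice. Hence for a downward closed set $\Gamma'\subseteq\Gamma$, the sheaf $\sum_{\Gamma'}\cF_\gamma$ has rank $\sum_{\Gamma'}n_\gamma$ and degree $\sum_{\Gamma'}d_\gamma$.

We call the solution \emph{split} if there is an isomorphism $\tau$ from $V\otimes\BdR^+$ to the completion of $\cE$ at $\infty$ which carries each $W_\gamma$ to $\cF_\gamma$.

\begin{prop}\label{charts}
Let $a\in\cI_{b'}$ be an Abhyankar point. Then $\cI_{b'}$ is a neighborhood of $a$, and there is a split solution over $a$.
\end{prop}

\begin{proof}
Take a solution $(g,\Lambda)$ over $a$, defined over $L$. We construct a family of solutions over a chart which specializes to it at an interior $L$-point, and which is split at every point $y$ where $\Delta(y)$ is the dimension of the chart. Lemma \ref{open} then gives both assertions. After scaling $\Lambda$ by a power of $t$, we may assume that $\mu\ge0$.

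\emph{Step 1: elementary modifications.} For $m\gg0$, choose maps $V_\gamma\otimes\cO(-m)\to\cF_\gamma$ which inject into $\gr_\gamma$. They give an embedding $\cE_0=V\otimes\cO(-m)\subseteq\cE$. Add the sheaves $\cF_\gamma$ to $\cE_0$ one at a time, in an order compatible with that of $\Gamma$. Refine the result to a chain $\cE_0\subset\cE_1\subset\dots\subset\cE$ with steps of colength one. There are $d_\gamma+mn_\gamma$ steps belonging to $\gamma$. Such a step is given by a closed point $x_l$ and a line in the fiber of $\cE_{l-1}\cap\cF_\gamma$ at $x_l$.

A step raises the degree of the intersection with $\cF_{\gamma'}$ exactly when its line lies in the fiber of $\cE_{l-1}\cap\cF_{\gamma'}$. The steps belonging to cells $\gamma\le\gamma'$ already account for the total increase. So the line of a step belonging to $\gamma\not\le\gamma'$ does not lie in that fiber.

\emph{Step 2: varying the chain.} Start with $\cE_0$ and its subbundles $W_\gamma\otimes\cO(-m)$ over the one-point chart. At each step, adjoin a coordinate for a nonzero section of $\cO(1)$, specializing to one which vanishes at $x_l$. Its divisor is an untilt of the chart. After shrinking, the lines in the fiber of the $\gamma$-th subbundle near the given line form an affine space over this untilt. Adjoin coordinates whose images under $\sharp$ are the coordinates of this affine space. Shrink so that the line nowhere lies in the fiber of the $\gamma'$-th subbundle for $\gamma'\not\ge\gamma$. Now modify the bundle, and the subbundles with $\gamma'\ge\gamma$, along the line. All the subsheaves remain subbundles. In the end we obtain a family which extends $(\cE,(\cF_i),(\cG_j))$, with constant ranks and degrees.

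\emph{Step 3: varying the lattice.} In the chain $\Lambda_l=\Lambda+t^l\Lambda_0$, each term is given by a subspace of $\Lambda_{l-1}/t\Lambda_{l-1}$. Let this subspace vary in its orbit under the stabilizer of the flag induced by $(\cG_j)$. The orbit is covered by open affine spaces, so this again amounts to adjoining coordinates. The resulting lattices have constant graded colengths for $(\cG_j)$. They have type at most $\mu$, and type exactly $\mu$ after shrinking. By Theorem \ref{families}(1), we may shrink further so that the graded pieces of both flags, in the bundle and in its modification respectively, are everywhere semistable. The two polygons are now constantly $\nu(b)$ and $\nu(b')$.

\emph{Step 4: the identification with $\cE_b$.} By Theorem \ref{families}(3), we may assume that the first bundle is isomorphic to $\cE_b$. At the given point, this isomorphism differs from the original identification by an automorphism of $\cE_b$ over $X_L$. Its diagonal blocks are constant, and its other entries are sections of stable bundles of positive slope. Adjoin coordinates for their factors in Theorem \ref{FFfacts}(3), and correct the isomorphism accordingly.

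\emph{Step 5: varying $g$.} Lift the point $F=g^{-1}\BB(\Lambda)\in Z$ to a resolution of singularities of $Z$. A neighborhood of the lift is finite \'etale over an open subset of a Berkovich affine space. We can therefore extend $F$ to a family by adjoining coordinates and passing to a finite \'etale cover. Fix a base flag $F_*$. After shrinking, we can write $\BB(\Lambda)=g_1F_*$ and $F=g_2F_*$ over the chart. At the given point, $g=g_1hg_2^{-1}$ with $h$ in the stabilizer of $F_*$. This group is open in an affine space, and we adjoin coordinates for $h$.

We have now constructed the family. Suppose that one of the points $x_l$ equals $\infty$ at a point $y$ of the chart. The corresponding coordinate then lies in $C^\flat$, so $\Delta(y)$ is less than the dimension of the chart. At all other points, $\cE_0\to\cE$ is an isomorphism near $\infty$, so the solution is split.
\end{proof}

\subsection{The table of a solution}$ $

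\begin{prop}\label{necessity}
Condition \textup{(iii)} of Theorem \ref{main} implies condition \textup{(iv)}.
\end{prop}

\begin{proof}
By Proposition \ref{charts}, there is a split solution $(g,\Lambda)$ over some field $L$ such that $g$ lies over an Abhyankar point. Choose a splitting $\tau$. Let $k_\gamma$ be the graded colengths of $\tau^{-1}\Lambda$, and let $\Omega$ be the $R$-orbit of $\BB(\tau^{-1}\Lambda)$.

These data form a marked table. Property (T1) is clear, and (T4) follows from Lemma \ref{tablefacts}(1). The vertices of the path in (T2) are the ranks and degrees of the subsheaves $\cF_{ij}/\cF_{i-1,j}$ of the semistable bundle $\cF_i/\cF_{i-1}$. For (T3), use the subsheaf of the $j$-th HN graded piece of the modified bundle which equals $\cF_{ij}/\cF_{i,j-1}$ away from $\infty$ and is saturated at $\infty$.

Fix $H$. We prove \eqref{ineq} by estimating a field of definition from below and from above.

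\emph{A generic frame.} Let $\cN_\gamma\subseteq\cE$ be the saturation of $\sum_{\gamma'\preceq_H\gamma}\cF_{\gamma'}$. It has rank $m_H^-(\gamma)$ and degree at least $\sum_{\gamma'\preceq_H\gamma}d_{\gamma'}$. Its fiber at $\infty$ is $\tau\fh W_\gamma$. By Lemma \ref{fields}(2), there is a smallest field $L_0\subseteq L$ over which $g$ and all $\cN_\gamma$ are defined. We have $\Delta(L_0/C)\ge n^2$.

For $m\gg0$, consider the bundle $\cM=\bigoplus_\gamma V_\gamma^*\otimes\cN_\gamma(m)$ on $X_{L_0}$. Its fiber at $\infty$ becomes $\tau\fh$ over $L$, and
\begin{equation}\label{degM}
\deg\cM\ \ge\ \sum_\gamma d_\gamma\,m_H^+(\gamma)+m\sum_\gamma n_\gamma\,m_H^-(\gamma).
\end{equation}
By Lemma \ref{fields}(3), it has a section $\sigma$ with invertible value $\sigma_\infty$, whose smallest field of definition $L_1\supseteq L_0$ satisfies
\begin{equation}\label{lower}
\Delta(L_1/C)\ge n^2+\deg\cM.
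\end{equation}
Enlarge $L$ so that it contains $L_1$. We view $\sigma$ as an embedding $\cE_0=V\otimes\cO(-m)\subseteq\cE$. Then $\sigma_\infty\in\tau H(L)$, and $\cN_\gamma$ is the saturation of $\fh W_\gamma\otimes\cO(-m)$.

\emph{The number of parameters of $\sigma$.} For $0\le u\le n$, put
\[
\Gamma_u=\{\gamma:m_H^-(\gamma)\le u\},\qquad\cE^{(u)}=\cE_0+\sum_{\gamma\in\Gamma_u}\cN_\gamma .
\]
The sheaf $\sum_{\Gamma_u}\cN_\gamma$ contains $\sum_{\Gamma_u}\cF_\gamma$ and has the same rank. It meets $\cE_0$ in $\bigoplus_{\Gamma_u}V_\gamma\otimes\cO(-m)$. So the length $\ell_u$ of $\cE^{(u)}/\cE_0$ satisfies
\[
\ell_u\ge\sum_{\gamma\in\Gamma_u}(d_\gamma+mn_\gamma),
\]
with equality for $u=n$. Also $\ell_0=0$.

We can pass from $\cE^{(u-1)}$ to $\cE^{(u)}$ in $\ell_u-\ell_{u-1}$ steps of colength one. Each step is given by a closed point and a line in the fiber of the saturation of some $\fh W_\gamma\otimes\cO(-m)$ with $\gamma\in\Gamma_u$. This subbundle has rank at most $u$, and it is defined over any field over which the preceding steps are defined.

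Starting from $C$, we build a tower of subfields of $L$ over which the successive steps are defined. Defining the closed point raises $\Delta$ by at most $1$, by Lemma \ref{fields}(1) for $\cO(1)$. Defining the line raises $\Delta$ by at most $u-1$; here we use the tilting correspondence for the residue field of the point. The total is at most
\[
\sum_{u=1}^nu(\ell_u-\ell_{u-1})=n\ell_n-\sum_{u=0}^{n-1}\ell_u\le\sum_\gamma m_H^-(\gamma)(d_\gamma+mn_\gamma).
\]
Over the resulting field, the last bundle of the chain has polygon $\nu(b)$, and so admits an isomorphism with $\cE_b$. This isomorphism differs from the given one over $L$ by a section of $\mathcal End(\cE_b)$. By Lemma \ref{fields}(1), defining that section raises $\Delta$ by at most $\langle2\rho,\nu(b)\rangle$. In view of \eqref{degM}, the map $\sigma\colon\cE_0\to\cE_b$ is thus defined over a field $L_2\subseteq L$ with
\begin{equation}\label{upper}
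\Delta(L_2/C)\le\delta(H)+\deg\cM.
\end{equation}

\emph{Comparison.} Let $L_3\subseteq L$ be the smallest extension of $L_2$ over which $g$ is defined. The flag $\BB(\Lambda)$ lies in $gZ$ and in $\tau\Omega\subseteq\sigma_\infty H\Omega$. So $\sigma_\infty^{-1}g$ lies on a subvariety of $G$ of codimension $c(H\Omega,Z)$ defined over $C$. It follows that $\Delta(L_3/L_2)\le n^2-c(H\Omega,Z)$.

On the other hand, the $\cN_\gamma$ can be recovered from $\sigma$. Hence $L_3$ contains $L_0$, and then also $L_1$. Now \eqref{lower} and \eqref{upper} give
\[
n^2+\deg\cM\le\Delta(L_3/C)\le\delta(H)+\deg\cM+n^2-c(H\Omega,Z),
\]
which is the desired inequality.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}$ $

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{necessity} and \ref{sufficiency} give (iii)$\Rightarrow$(iv)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) is Baire's theorem. Assume (ii). By Lemma \ref{sigmacompact}, some compact subset of $\cI_{b'}$ contains all $C$-points of a small polydisc. These points are dense in the Berkovich polydisc. So $\cI_{b'}$ contains its Gauss point, and (iii) holds.
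\end{proof}

\begin{cor}\label{whole}
For arbitrary $b,b'$ and $\mu$, the stratum $\Gr_{\mu,b}^{b'}$ is nonempty if and only if there is a table for $(b,b',\mu)$. In that case it has a point over $C$.
\end{cor}

\begin{proof}
If the stratum is nonempty, apply Theorem \ref{main} with $Z=\Fl$. Conversely, a table has a marking by Lemma \ref{tablefacts}(1), and Proposition \ref{existence} gives a point over $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The set $Y\subseteq\Fl^\an$ is closed by semicontinuity. As $Z$ is proper, the set $\cI=\bigcup_{b'\in\Sigma}\cI_{b'}$ is closed in $G^\an$. By Proposition \ref{charts}, it is a neighborhood of each of its Abhyankar points. Lemma \ref{connected} leaves two possibilities. Either $\cI=G^\an$, or $\cI$ contains no Abhyankar point. In the first case we call $Z$ \emph{good}. In the second case $\cI$ contains no polydisc, so its complement meets $G(C)$ in a dense open set. It remains to show that $Z$ is good if and only if $[Z]\cdot\theta\ne0$.

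By Theorem \ref{main}, a variety is good if and only if it satisfies (iv) for some $b'\in\Sigma$. A Schubert variety which contains a good one is good. Hence $[Z]\cdot\theta\neq0$ if and only if a good Schubert variety occurs in $[Z]$. If one does, then $Z$ is good by Lemma \ref{schubert}.

Conversely, suppose that $Z$ is good. In the analytification of the Hilbert scheme of $\Fl$, the subschemes which meet $Y$ form a closed set. This set contains the $G$-orbit of $Z$, and hence the Zariski closure of that orbit. The closure contains a Borel-fixed point $Z_0$. The irreducible components of $Z_0$ are exactly the Schubert varieties occurring in $[Z]$. For an Abhyankar point $g$, the translate $gZ_0$ meets $Y$. So one of these Schubert varieties is good.
\end{proof}

\begin{remark}
In the setting of Theorem \ref{closed}, suppose that $b'$ is maximal among the elements which satisfy (iv) for $Z$. Apply the proof to the set $\Sigma$ of all elements on or above $b'$. Every Abhyankar point lies in $\cI_{b''}$ for some $b''\in\Sigma$, and Theorem \ref{main} forces $b''=b'$. By Proposition \ref{charts}, the set $\cI_{b'}$ then contains a dense open subset of $G^\an$.
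\end{remark}

\begin{example}\label{ex}
We return to $\cE_b=\cO(5/4)\oplus\cO(3/4)$ and $\cE_{b'}=\cO(3/5)\oplus\cO(1/3)$, with $\mu=(1,1,1,1,0,0,0,0)$. Here (T4) says that $0\le k_\gamma\le n_\gamma$ and $\sum k_\gamma=4$. Put $a=n_{11}$, so that $1\le a\le4$. From (T2) and (T3) we get
\begin{align*}
3&=(d_{11}-k_{11})+(d_{21}-k_{21})\le\lfloor3a/5\rfloor+\lfloor3(5-a)/4\rfloor,\\
5&=d_{11}+d_{12}\le k_{11}+k_{12}+\lfloor3a/5\rfloor+\lfloor(4-a)/3\rfloor.
\end{align*}
The first line forces $a\le2$. The second is then an equality, with $k_{11}=a$ and $d_{11}=a+\lfloor3a/5\rfloor$. For $a=2$ this contradicts (T2). So there is exactly one table, namely
\[
(n_\gamma)=\begin{pmatrix}1&3\\4&0\end{pmatrix},\qquad
(d_\gamma)=\begin{pmatrix}1&4\\3&0\end{pmatrix},\qquad
(k_\gamma)=\begin{pmatrix}1&3\\0&0\end{pmatrix}.
\]
The marking $\Omega$ is dense in the space of hyperplanes of the $5$-plane $W_{21}$. There are three groups $Q\subset H_1\subset P$, and the values of $\delta$ on them are $8$, $1$ and $0$. The set $H_1\Omega$ is open in $\Fl$, so the only condition is $c(\Omega,Z)\le8$. It says that the $5$-planes which contain a member of $Z$ form a family of dimension at least $7$.

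Index the Schubert varieties of $4$-planes by partitions $\lambda=(\lambda_1,\dots,\lambda_4)$ of their dimension, so that $(4,0,0,0)$ gives the subspaces containing a fixed $3$-plane. For such a variety, the family of $5$-planes has dimension $3+\sum_l\min(\lambda_l,3)$. The condition therefore holds exactly when $|\lambda|\ge4$ and $\lambda\ne(4,0,0,0)$. By Lemma \ref{schubert}, the conditions of Theorem \ref{main} hold for $Z$ if and only if $\dim Z\ge4$ and $[\overline Z]$ is not a multiple of this one exceptional class.
\end{example}

\end{document}
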